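\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scW}{\mathcal{W}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Liquidation in General Order Books\\
with Stochastic Liquidity: A Sharp Criterion}
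\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becherer, Bilarev and Frentrup showed that an asset position is optimally
liquidated by reflection at a free boundary if the volume effect is an
Ornstein-Uhlenbeck process and the impact function is smooth and satisfies
several differential inequalities. We replace these hypotheses by necessary and
sufficient conditions, in a model with nonlinear resilience, downward L\'evy
jumps and an arbitrary non-decreasing impact function. The boundary is obtained
from a Legendre transform and may have jumps. Whenever the transform is attained,
reflection is the unique optimal strategy from every state in the wait region.
It is optimal from all states if and only if the impact function agrees with an
explicit envelope, and otherwise the difference of the two bounds the loss.
For convex resilience that is unbounded below, every non-constant log-concave
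impact function meets the criterion.

\medskip\noindent
\textbf{MSC2020 subject classification}: 35R35, 49L20, 60G51, 60H30, 91G80, 93E20
\end{abstract}

\section{Introduction}

A trader who sells a large position depresses the price, and she has to weigh
this loss against the cost of waiting for the market to recover. For
deterministic recovery, optimal schedules are known for order books of arbitrary
shape and nonlinear resilience \cite{PSS11}; see \cite{BBF18a} for multiplicative
impact. Becherer, Bilarev and Frentrup \cite{BBF18b} let the volume effect process
carry its own noise, which leads to a two-dimensional singular control problem
with finite fuel. Their main result \cite[Thm.~3.1]{BBF18b} identifies the optimal
strategy as oblique reflection at a decreasing curve. It requires
Ornstein-Uhlenbeck (OU) dynamics and an impact function $f\in C^3$ subject to five
conditions, which we recall in Remark~\ref{rem:BBF}.

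Ferrari and Koch \cite{FK21} later solved the problem for affine $f$, with
Brownian or OU dynamics, as a model of commodity extraction. Koch \cite{Koc20}
proved a conjecture from \cite{BBF18b} on Hermite functions, which permits a direct
verification for exponential $f$. Garz\'on, Mora Rodr\'iguez and Moreno-Franco
\cite{GMM26} add jumps to the extraction problem without mean reversion, and name
the mean-reverting case with jumps as open. General order books, nonlinear
resilience and jumps appear together in the finite horizon model of \cite{CHLP25},
where the value function is characterized as a viscosity solution and computed
numerically.

We study the problem of \cite{BBF18b} for any strictly increasing, locally
Lipschitz resilience function, with additional downward jumps of the volume
effect, and for an impact function that need not even be continuous. Our main
result, Theorem~\ref{thm:main}, determines exactly when reflection at a monotone
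boundary is optimal, and gives the boundary and the value explicitly in terms of
one eigenfunction. For initial states in the wait region, no condition on the
shape of $f$ is needed beyond the attainment of a supremum. The shape matters only
for the initial block trade, where we obtain a necessary and sufficient condition
and an error bound. Corollary~\ref{cor:logconcave} covers log-concave $f$ and
solves the mean-reverting extraction problem with downward jumps.
Corollary~\ref{cor:OU} recovers \cite[Thm.~3.1]{BBF18b}. It also shows that
condition C4 there is superfluous, and that C5 can be omitted precisely when the
net discount rate is at least the resilience rate.

From \cite{BBF18b} we take the plan of optimizing first over reflecting
boundaries, and the product form of the value in the wait region. In place of the
calculus of variations we maximize a ratio pointwise. This adapts a device from
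optimal stopping due to Beibel and Lerche \cite{BL97}, and is related to the concave
majorants of Dayanik and Karatzas \cite{DK03}. The main new step is the
verification in the sell region. We write the marginal value of a share as a
minimum of translates of excessive functions (Lemma~\ref{lem:marginal}). Such a
minimum is again excessive, so we never have to differentiate $f$ or to estimate
special functions.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the
results. Section~\ref{sec:reform} reduces the choice of a boundary to a
deterministic control problem, which is solved in Section~\ref{sec:solve}.
Section~\ref{sec:verify} contains the verification and concludes the proofs.

\section{The model and the control problem}\label{sec:model}

Fix a filtration $(\scF_t)$ with the usual conditions and an $(\scF_t)$-L\'evy
process $(B,W,J)$. Here $B,W$ are Brownian motions with $[B,W]_t=\rho t$, and $J$
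is a driftless subordinator with L\'evy measure $\nu$, so that
$\int(1\wedge x)\,\nu(\mathrm dx)<\infty$. The fundamental price solves
$\mathrm d\bar S_t=\mu\bar S_t\diff t+\sigma\bar S_t\diff W_t$ with $\bar S_0=1$.
For a discount rate $\gamma$ put $\delta:=\gamma-\mu$ and
\[
 D_t:=e^{-\gamma t}\bar S_t=\exp\bigl(\sigma W_t-(\tfrac12\sigma^2+\delta)t\bigr),
 \qquad D_\infty:=0 .
\]
A trader with $\theta\ge0$ shares chooses her cumulative sales $A$ from the set
$\scA(\theta)$ of adapted, non-decreasing, c\`adl\`ag processes with
$0=A_{0-}\le A\le\theta$. Her position is $\Theta:=\theta-A$. The market price is
$f(Y_t)\bar S_t$, where the volume effect process $Y$ solves
\begin{equation}\label{eq:Y}
 \mathrm dY_t=-h(Y_t)\diff t+\hat\sigma\diff B_t-\mathrm dJ_t-\mathrm dA_t,
 \qquad Y_{0-}=y .
\end{equation}
The function $h$ describes resilience, $J$ models block sales of other traders,
and $f$ encodes the shape of the order book as in \cite{BBF18b}. Flat pieces of
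$f$ correspond to atoms of the book, and jumps to gaps. The following is assumed
throughout.

\begin{assumption}\label{ass}
We have $\delta>0$, $\hat\sigma>0$ and $\sigma\ge0$. The function $h:\RR\to\RR$ is
strictly increasing and locally Lipschitz. The function $f:\RR\to[0,\infty)$ is
non-decreasing, right-continuous and not identically zero.
\end{assumption}

In particular $f$ is upper semicontinuous. Equation \eqref{eq:Y} is solved path by
path, and monotonicity of $h$ prevents explosion. We write $X^y$ for the solution
with $A=0$, and $T(x,y):=\inf\{t\ge0:X^x_t\ge y\}$.

For a Borel function $w(y,\theta)\ge0$ let
\[
 I_t(w;A):=\int_0^tD_u\,w(Y_u,\Theta_u)\diff A^c_u
 +\sum_{0\le u\le t}D_u\int_0^{\Delta A_u}w(Y_u+x,\Theta_u+x)\diff x ,
\]
where $A^c$ is the continuous part of $A$. The discounted proceeds are
$L_t(A):=I_t(f;A)$, and the problem is to attain
\begin{equation}\label{eq:v}
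 v(y,\theta):=\sup_{A\in\scA(\theta)}\EE[L_\infty(A)] .
\end{equation}
Put $Z:=Y-\Theta$, $\bar Z_t:=\sup_{u\le t}Z_u$ and
$\tau_s:=\inf\{t\ge0:\Theta_t\le s\}$. The share with index $s$ is sold at time
$\tau_s$, and a change of variables gives
\begin{equation}\label{eq:shares}
 I_\infty(w;A)=\int_0^\theta \mathbf 1_{\{\tau_s<\infty\}}D_{\tau_s}\,
 w(Z_{\tau_s}+s,s)\diff s .
\end{equation}
With $a:=\hat\sigma^2/2$ and $b(y):=\sigma\rho\hat\sigma-h(y)$, define
\[
 \scL\varphi(y):=a\varphi''(y)+b(y)\varphi'(y)-\delta\varphi(y)
 -\int\bigl(\varphi(y)-\varphi(y-x)\bigr)\,\nu(\mathrm dx).
\]
By Lemma~\ref{lem:Phi} below, $\scL\Phi=0$ has a positive increasing solution
$\Phi\in C^2$, unique up to a factor, and $G:=\Phi'/\Phi$ is positive and strictly
increasing.

\begin{remark}\label{rem:BBF}
The model of \cite{BBF18b} has $h(y)=\beta y$, $\nu=0$ and predictable strategies.
Besides $\delta>0$, which is condition C1 there, it is assumed that $f\in C^3$,
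that $f,f'>0$, and that with $\lambda:=f'/f$
\begin{itemize}\itemsep0pt
\item[C2.] $\lambda'<(\Phi'/\Phi)'$;
\item[C3.] $\lambda'<(\Phi''/\Phi')'$;
\item[C4.] $\lambda$ is bounded;
\item[C5.] $\scL f/f$ is strictly decreasing;
\item[C6.] each of the equations $\lambda=\Phi'/\Phi$ and $\lambda=\Phi''/\Phi'$
has a solution.
\end{itemize}
Our optimal strategy is predictable, so it is also optimal in that smaller class.
For $\nu=0$, the strategies by which we disprove optimality are predictable as well.
\end{remark}

\section{The optimal strategy and an outline of its derivation}\label{sec:main}

We first describe the strategies whose optimality is in question.

\begin{definition}
A \emph{boundary} is a non-increasing, right-continuous function
$g:[0,\infty)\to\RR$. Its \emph{sell region} is
$\scS_g:=\{(y,\theta):\theta>0,\ y>g(\theta-)\}$, and its \emph{wait region}
$\scW_g$ is the complement of $\scS_g$ in $\RR\times[0,\infty)$. Let
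\[
 \vartheta_g(z):=\min\{s\ge0:g(s)\le z+s\},\qquad
 \Delta_g(y,\theta):=\bigl(\theta-\vartheta_g(y-\theta)\bigr)^+ .
\]
The \emph{$g$-reflected strategy} $A^g$ is determined by \eqref{eq:Y} and
\begin{equation}\label{eq:refl}
 \Theta_t=\theta\wedge\vartheta_g(\bar Z_t),\qquad t\ge0 .
\end{equation}
\end{definition}

The strategy $A^g$ sells a block $\Delta_g$ at time zero. After that it sells
continuously, only when $Y=g(\Theta)$, and so as to keep $(Y,\Theta)$ in $\scW_g$;
see Lemma~\ref{lem:refl}. For smooth $g$ it is the reflected strategy of
\cite{BBF18b}.

The variational inequality associated with \eqref{eq:v} is
\begin{equation}\label{eq:HJB}
 \max\{\scL V,\ f-V_y-V_\theta\}=0,\qquad V(\cdot,0)=0 .
\end{equation}
A product $V=C(\theta)\Phi(y)$ satisfies $\scL V=0$. It satisfies
$V_y+V_\theta\ge f$ for all $y$ exactly when $C'\ge H(C)$, where
\begin{equation}\label{eq:H}
 H(c):=\sup_{y\in\RR}\ell(y,c),\qquad \ell(y,c):=\frac{f(y)-c\,\Phi'(y)}{\Phi(y)} .
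\end{equation}
Up to signs, $H$ is the Legendre transform of $-f/\Phi$ as a function of $G$. We
have $H(c)>0$ if and only if $c<c_\infty:=\sup f/\Phi'\in(0,\infty]$. Our first
condition is
\begin{equation}\tag{M}\label{M}
 \text{the supremum in \eqref{eq:H} is attained for every }c\in[0,c_\infty).
\end{equation}
By upper semicontinuity, \eqref{M} holds whenever $f/\Phi\to0$ at $\pm\infty$.
Under \eqref{M}, Lemma~\ref{lem:C} shows that
\begin{equation}\label{eq:C}
 C'=H(C),\quad C(0)=0,\qquad \by(\theta):=\min\argmax_{y\in\RR}\ell(y,C(\theta))
\end{equation}
defines a function $C:[0,\infty)\to[0,c_\infty)$ and a boundary $\by$. We put
$y_0:=\by(0)$, $y_\infty:=\by(\infty)\ge-\infty$ and $A^*:=A^{\by}$, and omit the
index $\by$ from $\scW,\scS,\vartheta,\Delta$.

Let $\scM$ be the set of continuous non-decreasing functions
$\varphi:\RR\to[0,\infty)$. Let $\scE$ consist of those $\varphi\in\scM$ that are
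\emph{excessive}, meaning that $\EE[D_t\varphi(X^y_t)]\le\varphi(y)$ for all $t,y$.
The \emph{envelope} of $f$ is
\begin{equation}\label{eq:env}
 \hat f:=U\wedge\inf_{0\le c<c_\infty}\bigl(c\,\Phi'+H(c)\Phi\bigr),
 \qquad\text{where } U:=\inf\{\varphi\in\scE:\varphi\ge f\}.
\end{equation}
Clearly $\hat f\ge f$. We will solve \eqref{eq:HJB} with $\hat f$ in place of $f$.
After time zero, $A^*$ sells only at levels where the two functions agree. This
leads to our main result, whose proof is completed in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(a)] There is a boundary $g$ such that $A^g$ is optimal for every initial
state in $\scW_g$ if and only if \eqref{M} holds. In that case $g$ is unique and
equals $\by$ from \eqref{eq:C}.
\end{enumerate}
Assume \eqref{M} for the remaining statements.
\begin{enumerate}
\item[(b)] For every initial state $(y,\theta)$, with $\Delta=\Delta(y,\theta)$,
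the expected proceeds of $A^*$ are
\[
 V(y,\theta):=C(\theta-\Delta)\Phi(y-\Delta)+\int_{y-\Delta}^yf(x)\diff x ,
\]
and
\begin{equation}\label{eq:loss}
 0\le v(y,\theta)-V(y,\theta)\le\int_{y-\Delta}^y(\hat f-f)(x)\diff x .
\end{equation}
If the last integral vanishes, then $A^*$ is the unique optimal strategy. This is
always so on $\scW$, where $v(y,\theta)=C(\theta)\Phi(y)$.
\item[(c)] The strategy $A^*$ is optimal for all initial states if and only if
\begin{equation}\tag{E}\label{E}
 \hat f=f\quad\text{on }(y_\infty,\infty).
\end{equation}
It is then the unique optimal strategy for all initial states.
\item[(d)] For $\alpha>0$ let $\Psi$ be the function $\Phi$ for the parameters
$\sigma=0$, $\delta=\alpha$. If $\Theta_0=\theta-\Delta>0$, the time to liquidation
$\tau_0$ of $A^*$ satisfies
\[
 \EE[e^{-\alpha\tau_0}]=\frac{\Psi(y-\Delta)}{\Psi(y_0)}
 \exp\Bigl(-\int_0^{\Theta_0}\frac{\Psi'}{\Psi}(\by(s))\diff s\Bigr).
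\]
It has a finite exponential moment if $h(-\infty)+\int x\,\nu(\mathrm dx)<0$ and
$\int_1^\infty e^{rx}\nu(\mathrm dx)<\infty$ for some $r>0$.
\end{enumerate}
\end{theorem}

Conditions \eqref{M} and \eqref{E} can often be checked without knowing $\Phi$.

\begin{corollary}\label{cor:logconcave}
Let $h\in C^1$ be convex and unbounded below, and let $f$ be log-concave and not
constant. Then \eqref{M} and \eqref{E} hold and $\by$ is continuous. Thus $A^*$ is
the unique optimal strategy for all initial states, whatever $\nu$ is.
\end{corollary}

For optimal stopping of L\'evy processes, log-concavity of the reward is known to
give threshold solutions \cite{LY19}. The next result concerns the setting of
\cite{BBF18b}, and uses the functions $M_1:=(f/\Phi)'/G'$ and $M_2:=f/\Phi-GM_1$
introduced there.

\begin{corollary}\label{cor:OU}
Let $h(y)=\beta y$ and $\nu=0$, and let $f\in C^2$ with $f,f'>0$ satisfy C2, C3
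and C6. Then \eqref{M} holds, $y_0$ and $y_\infty$ are the two solutions in C6, and
$\by$ is the unique solution of $\by'=(M_2/M_1')(\by)$, $\by(0)=y_0$. It is
strictly decreasing, and $\tau_0$ has a finite exponential moment. The strategy
$A^*$ is optimal for all initial states if and only if
\begin{equation}\label{eq:Lf}
 \scL f\le0\quad\text{on }[y_0,\infty).
\end{equation}
Condition \eqref{eq:Lf} follows from C5. It holds automatically if
$\delta\ge\beta$. If $\delta<\beta$, it fails for some $f\in C^\infty$ that
satisfies C2, C3, C4 and C6.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:logconcave} includes the block-shaped book
$f(y)=(1+\lambda y)^+$, $\lambda>0$, and the other power law books of finite bid
depth from \cite[Sect.~2.1]{BBF18a}. It also includes $f(y)=(y-k)^+$. Since $A^*$
sells only where $f>0$, it remains optimal for the smaller reward $y-k$. For
$\sigma=0$ and affine $h$ this is the mean-reverting extraction problem of
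\cite{FK21}, now with jumps. The question raised in \cite{GMM26} is thereby
answered for downward jumps of finite variation.
\end{remark}

\begin{remark}
A book with a price grid is described by a step function such as
$f(y)=e^{\lambda\lfloor y\rfloor}$, $\lambda>0$. If $h$ maps onto $\RR$, then
\eqref{M} holds by Lemma~\ref{lem:Phi}. As $\ell(\cdot,c)$ decreases strictly
between consecutive integers, $\by$ takes only integer values. From any state in
$\scW$ it is optimal to reflect at this staircase, although $\hat f$ is continuous
and \eqref{E} therefore fails.
\end{remark}

\begin{remark}
When the integral in \eqref{eq:loss} is positive, we bound the value but do not
identify an optimizer. Upward jumps of $Y$ and finite horizons are not covered.
\end{remark}

\section{Reformulation as a deterministic control problem}\label{sec:reform}

In this section we express the proceeds of a reflected strategy through a linear
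ODE, in which the boundary acts as a control. We start with four elementary facts.

First, $D$ is a supermartingale tending to zero. Its supremum is integrable,
because $D\le1$ if $\sigma=0$, and $D^{1+2\delta/\sigma^2}$ is a martingale if
$\sigma>0$. A local (sub)martingale bounded by a multiple of $\sup_tD_t$ is thus a
uniformly integrable one. Moreover, for every stopping time $T\le\infty$,
\begin{equation}\label{eq:DT}
 \EE[D_T]=1-\delta\,\EE\int_0^TD_t\diff t .
\end{equation}

Second, $X^{y+r}-X^y$ has time derivative $h(X^y)-h(X^{y+r})$. Hence
\begin{equation}\label{eq:couple}
 0\le X^{y+r}_t-X^y_t<r\qquad\text{for }r,t>0 .
\end{equation}

Third, for $\varphi\in\scM\cap C^2$ the function $\scL\varphi$ is continuous, and
$D\varphi(X)-\int_0^\cdot D_t\scL\varphi(X_t)\diff t$ is a local martingale by
It\^o's formula. Stopping on exit from a small neighbourhood of $y$ shows that
\begin{equation}\label{eq:Dynkin}
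 \EE[D_T\varphi(X^y_T)]\le\varphi(y)\text{ for all bounded }T\le T(y,y+1)
 \quad\Longrightarrow\quad\scL\varphi(y)\le0,
\end{equation}
and likewise with both inequalities reversed.

Fourth, $\scL\varphi$ is a well-defined distribution for every $\varphi\in\scM$.
Indeed, $\varphi'$ is a measure, and the jump term is locally integrable because
the integral of $\varphi-\varphi(\cdot-x)$ over a compact interval is
$O(1\wedge x)$. Let $\kappa_\varepsilon$ be a smooth probability density supported
in $[0,\varepsilon]$, and $\varphi^\varepsilon:=\varphi*\kappa_\varepsilon$. Only
the drift fails to commute with convolution, so
\begin{equation}\label{eq:comm}
 \scL\varphi^\varepsilon(y)=(\scL\varphi)*\kappa_\varepsilon(y)
 -\int\bigl(h(y)-h(x)\bigr)\kappa_\varepsilon(y-x)\,\varphi'(\mathrm dx).
\end{equation}
The last integral is non-negative and tends to zero in $L^1_{\mathrm{loc}}$. Thus
$\scL\varphi^\varepsilon\to\scL\varphi$ as distributions. This convergence also
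holds for the reflected kernels $\kappa_\varepsilon(-\,\cdot)$.

\begin{lemma}\label{lem:Phi}
Up to a factor, there is exactly one positive $\Phi\in\scM\cap C^2$ with
$\scL\Phi=0$. It satisfies
\begin{equation}\label{eq:Phi}
 \Phi(x)/\Phi(y)=\EE[D_{T(x,y)}],\qquad x\le y .
\end{equation}
The function $G=\Phi'/\Phi$ is positive and strictly increasing. If $h$ maps onto
$\RR$, then $G$ maps onto $(0,\infty)$.
\end{lemma}

\begin{proof}
As there are no upward jumps, $X^x=y$ at time $T(x,y)$ if this time is finite.
Optional stopping shows that any solution satisfies \eqref{eq:Phi}, which gives
uniqueness.

For existence, fix $y_1$. For large $R$ we have $\scL e^{R\,\cdot}\ge0$ on
$(-\infty,y_1]$, since $b\ge b(y_1)$ there and
$\int(1-e^{-Rx})\nu(\mathrm dx)=O(R)$. Optional stopping gives
$e^{-R(y-x)}\le\EE[D_{T(x,y)}]\le1$ for $x\le y\le y_1$. By the strong Markov
property, $\EE[D_{T(x,z)}]=\EE[D_{T(x,y)}]\,\EE[D_{T(y,z)}]$ for $x\le y\le z$. So
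\eqref{eq:Phi} defines a positive, non-decreasing, locally Lipschitz function
$\Phi$. The process $D\Phi(X^y)$ stopped at $T(y,z)$ equals
$\Phi(z)\EE[D_{T(y,z)}\mid\scF_t]$ and is a martingale.

Let $x<y$ and $r>0$. By \eqref{eq:couple} we have $T(x+r,y+r)\ge T(x,y)$, strictly
on the event $\{T(x,y)<\infty\}$, which has positive probability. By \eqref{eq:DT},
$\Phi(x+r)/\Phi(y+r)<\Phi(x)/\Phi(y)$. Taking $r=y-x$ shows that $\log\Phi$ is
strictly convex.

Let $|r|\le1$ and let $T\le T(y,y+1)$ be bounded. Then $X^{y+r}\le y+2$ on $[0,T]$,
so $\EE[D_T\Phi(X_T^{y+r})]=\Phi(y+r)$. By \eqref{eq:couple}, the difference
$\EE[D_T\Phi(X_T^y+r)]-\Phi(y+r)$ is non-positive for $r\le0$ and non-negative for
$r\ge0$. Averaging over $r$ and using \eqref{eq:Dynkin}, we get
$\scL\Phi^\varepsilon\le0$, and the opposite inequality for the reflected kernels.
Hence $\scL\Phi=0$ as a distribution, that is,
\begin{equation}\label{eq:ODEPhi}
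 a\Phi''=\delta\Phi-b\Phi'+\int\bigl(\Phi-\Phi(\cdot-x)\bigr)\,\nu(\mathrm dx).
\end{equation}
The right-hand side is locally bounded, so $\Phi\in C^1$. It is then continuous,
so $\Phi\in C^2$. As $G\ge0$ is strictly increasing, it is positive.

Dividing \eqref{eq:ODEPhi} by $\Phi$ and using convexity of $\log\Phi$ gives
\[
 \delta\le a(G'+G^2)+bG\le\delta+\int(1-e^{-Gx})\,\nu(\mathrm dx).
\]
Let $h$ be onto. As $y\to-\infty$, the upper bound stays bounded and $b\to\infty$,
so $G\to0$. If $G$ were bounded, the lower bound would force $G'\to\infty$ as
$y\to\infty$, which is absurd.
\end{proof}

\begin{remark}\label{rem:explicit}
Let $h(y)=\beta y$ and $\int\log(1+x)\,\nu(\mathrm dx)<\infty$. With
$\psi(u):=au^2+\sigma\rho\hat\sigma u-\int(1-e^{-ux})\nu(\mathrm dx)$, one has the
classical formula (cf.\ \cite{Had85})
\[
 \Phi(y)=\int_0^\infty t^{\delta/\beta-1}
 \exp\Bigl(ty-\frac1\beta\int_0^t\frac{\psi(u)}u\diff u\Bigr)\diff t .
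\]
Indeed, $\scL e^{t\,\cdot}(y)=(\psi(t)-\beta ty-\delta)e^{ty}$, and an integration
by parts in $t$ gives $\scL\Phi=0$.
\end{remark}

The next lemma contains the two stability properties on which the verification
rests.

\begin{lemma}\label{lem:exc}
The cone $\scE$ contains $1$ and $\Phi$. It is closed under pointwise infima and
under the translations $\varphi\mapsto\varphi(\cdot-r)$, $r\ge0$. If
$\varphi\in\scE$, then $\varphi/\Phi$ is non-increasing and
$\scL\varphi^\varepsilon\le0$. A function $\varphi\in\scM$ belongs to $\scE$ if and
only if $\scL\varphi\le0$ as a distribution.
\end{lemma}

\begin{proof}
Let $\varphi\in\scE$. By the Markov property, $D\varphi(X)$ is a non-negative
supermartingale. Stopping at $T(x,y)$ shows that $\varphi/\Phi$ is non-increasing.
An infimum of members of $\scE$ inherits this property and is non-decreasing. It
is therefore continuous, and it is clearly excessive. By \eqref{eq:couple},
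$\varphi(X^y_t-r)\le\varphi(X^{y-r}_t)$, so $\varphi(\cdot-r)\in\scE$. Averaging
over $r$ gives $\varphi^\varepsilon\in\scE$. Then $\scL\varphi^\varepsilon\le0$ by
\eqref{eq:Dynkin}, and $\scL\varphi\le0$ in the limit.

Conversely, let $\varphi\in\scM$ with $\scL\varphi\le0$. By \eqref{eq:comm},
$\scL\varphi^\varepsilon\le0$. So $D\varphi^\varepsilon(X)$ is a non-negative
supermartingale, and Fatou's lemma gives $\varphi\in\scE$. This applies to $1$
and $\Phi$.
\end{proof}

\begin{lemma}\label{lem:refl}
Let $g$ be a boundary. Then $\vartheta_g$ is non-increasing and $1$-Lipschitz, and
$\scW_g=\{(y,\theta):\theta\le\vartheta_g(y-\theta)\}$ is closed.
\begin{enumerate}
\item[(i)] Exactly one $A^g\in\scA(\theta)$ satisfies \eqref{eq:refl}. It is
continuous on $[0,\infty)$, has $A^g_0=\Delta_g(y,\theta)$ and keeps $(Y,\Theta)$
in $\scW_g$. For $0\le s<\Theta_0$ we have $Y_{\tau_s}=g(s)$ a.s.\ on
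$\{\tau_s<\infty\}$.
\item[(ii)] Suppose that $A\in\scA(\theta)$ keeps $(Y,\Theta)$ in $\scW_g$ and
that, almost surely, $Z_{\tau_s}+s\ge g(s)$ for a.e.\ $s\in(0,\theta)$ with
$\tau_s<\infty$. Then $A=A^g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s\mapsto g(s)-s$ is right-continuous and decreases at least at unit rate,
\begin{equation}\label{eq:inverse}
 \vartheta_g(z)\le s\iff g(s)\le z+s ,
\end{equation}
and $\vartheta_g(z)\le\vartheta_g(z-r)\le\vartheta_g(z)+r$ for $r\ge0$. For
$\theta>0$, the inequality $\theta\le\vartheta_g(y-\theta)$ says that
$g(s)-s>y-\theta$ for all $s<\theta$. This is equivalent to $y\le g(\theta-)$.

(i) Equations \eqref{eq:Y} and \eqref{eq:refl} amount to
\[
 Z_t=y-\theta+\hat\sigma B_t-J_t
 -\int_0^th\bigl(Z_u+(\theta\wedge\vartheta_g(\bar Z_u))\bigr)\diff u .
\]
The integrand is non-anticipating and locally Lipschitz in the supremum norm.
Picard iteration gives a unique adapted solution, which is global because $h$ is
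increasing and $\Theta$ is bounded. As $Z$ has no upward jumps, $\bar Z$ and
$\Theta$ are continuous. Also $\Theta_t\le\vartheta_g(Z_t)$, so the state lies in
$\scW_g$. By \eqref{eq:inverse}, $\tau_s$ is the time at which $\bar Z$ reaches
$g(s)-s>Z_0$. This time is predictable, so $J$ a.s.\ does not jump there. Hence
$Z_{\tau_s}=g(s)-s$, while $\Theta_{\tau_s}=s$.

(ii) We have $\Theta_t\le\Theta_u\le\vartheta_g(Z_u)$ for $u\le t$, hence
$\Theta_t\le\theta\wedge\vartheta_g(\bar Z_t)$. If this inequality is strict, every
$s$ strictly between its two sides satisfies $\tau_s\le t$ and
$s<\vartheta_g(Z_{\tau_s})$, that is, $Z_{\tau_s}+s<g(s)$. This is excluded, so
\eqref{eq:refl} holds.
\end{proof}

For OU dynamics and smooth boundaries, the following formula is equivalent to the
one in \cite[Sect.~4]{BBF18b}.

\begin{proposition}\label{prop:K}
For a boundary $g$, let $K_g$ be the locally Lipschitz solution of the linear
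equation
\begin{equation}\label{eq:K}
 K_g'(s)=\ell\bigl(g(s),K_g(s)\bigr)\quad\text{a.e.},\qquad K_g(0)=0 .
\end{equation}
Then $\EE[L_\infty(A^g)]=K_g(\theta-\Delta_g)\Phi(y-\Delta_g)
+\int_{y-\Delta_g}^yf(x)\diff x$.
\end{proposition}

\begin{proof}
Consider $N:=L(A^g)+DK_g(\Theta)\Phi(Y)$ on $[0,\infty)$. Since $\scL\Phi=0$,
It\^o's formula shows that $N$ is the sum of a local martingale and
\[
 \int_{(0,\,\cdot\,]}D_t\bigl(f(Y_t)-K_g(\Theta_t)\Phi'(Y_t)
 -K_g'(\Theta_t)\Phi(Y_t)\bigr)\diff A^g_t .
\]
After the substitution $t=\tau_s$, this integral vanishes by
Lemma~\ref{lem:refl}(i), Fubini's theorem and \eqref{eq:K}. As $Y\le g(0)$ while
$\Theta>0$, the process $N$ is bounded by a multiple of $\sup_tD_t$ and tends to
$L_\infty(A^g)$. Thus $\EE[L_\infty(A^g)]=N_0$.
\end{proof}

\section{Solving the deterministic control problem}\label{sec:solve}

We now maximize $K_g$ over all boundaries $g$. In order to prove that \eqref{M} is
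necessary, we also consider the problem with a restricted range of $y$.

\begin{lemma}\label{lem:C}
Under \eqref{M}, the ODE in \eqref{eq:C} has a unique solution $C$, which is an
increasing $C^1$ bijection from $[0,\infty)$ onto $[0,c_\infty)$. The function
$\by$ is a boundary with $K_{\by}=C$. For $\theta>0$, also $\by(\theta-)$ maximizes
$\ell(\cdot,C(\theta))$, and all maximizers lie in $[\by(\theta),\by(\theta-)]$.
Moreover,
\begin{equation}\label{eq:Cprime}
 C'(\theta)=H(0)\exp\Bigl(-\int_0^\theta G(\by(s))\diff s\Bigr).
\end{equation}
The same holds without \eqref{M} if $y$ is restricted, in the definitions of $H$,
$c_\infty$ and $\by$, to a compact interval on which $f$ is not identically zero.
\end{lemma}

\begin{proof}
Let $0\le c<c'$, and let $x$ and $x'$ maximize $\ell(\cdot,c)$ and $\ell(\cdot,c')$.
From $\ell(\cdot,c)=f/\Phi-cG$ we get
\begin{equation}\label{eq:mono}
 (c'-c)\,G(x')\le H(c)-H(c')\le(c'-c)\,G(x),\qquad\text{hence }x'\le x .
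\end{equation}
For $c<c_\infty$ the set of maximizers is thus bounded below. It is closed, so it
has a least element $\eta(c)$, and $\eta$ is non-increasing. By \eqref{eq:mono},
$H$ is Lipschitz on $[0,c_\infty)$, with $H'=-G\circ\eta$ at the continuity points
of $\eta$. By upper semicontinuity of $\ell$, the one-sided limits of $\eta$ at $c$
maximize $\ell(\cdot,c)$. In particular, $\eta$ is right-continuous.

We have $0<H\le H(0)$ on $[0,c_\infty)$. If $c_\infty<\infty$, then
$\ell(\cdot,c_\infty)\le0$ gives $H(c)\le(c_\infty-c)G(\eta(0))$. In both cases
$\int_0^{c_\infty}\mathrm dc/H(c)=\infty$, and $C$ is the inverse of
$c\mapsto\int_0^c\mathrm du/H(u)$. The claims on $\by=\eta\circ C$ follow. Finally,
$\log C'=\log H(C)$ is locally Lipschitz with derivative $-G(\by)$ a.e., which is
\eqref{eq:Cprime}. On a compact interval the maxima exist, and the proof is
unchanged.
\end{proof}

\begin{proposition}\label{prop:nec}
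Let $g$ be a boundary with $K_g\ge K_{\tilde g}$ for all boundaries $\tilde g$.
Then \eqref{M} holds and $g=\by$.
\end{proposition}

\begin{proof}
Fix $\bar\theta>0$, and take $n$ so large that $f(n)>0$ and $|g|\le n$ on
$[0,\bar\theta]$. Let $H_n$ and $C_n$ be the functions of Lemma~\ref{lem:C} for the
interval $[-n,n]$. By hypothesis $K_g\ge C_n$. Since $H_n$ is non-increasing,
\[
 K_g'=\ell(g,K_g)\le H_n(K_g)\le H_n(C_n)=C_n'\qquad\text{a.e.\ on }[0,\bar\theta].
\]
So $K_g=C_n$ on $[0,\bar\theta]$, and equality holds a.e. Letting $n$ and then
$\bar\theta$ tend to infinity, we see that $K_g$ is strictly increasing with values
in $[0,c_\infty)$, and that $g(s)$ maximizes $\ell(\cdot,K_g(s))$ over $\RR$ for
a.e.\ $s$. By right-continuity of $g$ and upper semicontinuity of $\ell$, this is
true for every $s$. In particular $K_g'=H(K_g)$ a.e.

If $K_g(\infty)<c_\infty$, then $K_g'\ge H(K_g(\infty))>0$, which is impossible for
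a bounded function. So $K_g$ takes every value in $[0,c_\infty)$. Hence \eqref{M}
holds and $K_g=C$. By Lemma~\ref{lem:C}, $g(s)=\by(s)$ at all continuity points
$s>0$ of $\by$, and then everywhere by right-continuity.
\end{proof}

It remains to relate $\by$ to the envelope. Put
$w_0(y,\theta):=C(\theta)\Phi'(y)+C'(\theta)\Phi(y)$, so that
$\hat f=U\wedge\inf_\theta w_0(\cdot,\theta)$.

\begin{lemma}\label{lem:env}
Assume \eqref{M}. Then $U\in\scE$ and $U\le H(0)\Phi$, with equality on
$(-\infty,y_0]$. The function $\hat f$ is continuous and equals $U$ on
$[y_0,\infty)$. It equals $f$ at every maximizer of $\ell(\cdot,c)$,
$0\le c<c_\infty$. For $\theta>0$,
\[
 w_0(y,\theta)=\hat f(y)\ \text{ if }\by(\theta)\le y\le\by(\theta-),\qquad
 w_0(y,\theta)>\hat f(y)\ \text{ if }y<\by(\theta).
\]
\end{lemma}

\begin{proof}
The function $H(0)\Phi\in\scE$ dominates $f$ and touches it at $y_0$. By
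Lemma~\ref{lem:exc}, $U\in\scE$ and $U/\Phi$ is non-increasing, which gives the
first claim. The function $\inf_\theta w_0(\cdot,\theta)/\Phi$ is a finite concave
function of $G$ on the open interval $G(\RR)$, so $\hat f$ is continuous. At a
maximizer of $\ell(\cdot,c)$ we have $f=c\Phi'+H(c)\Phi\ge\hat f\ge f$.

By \eqref{eq:Cprime}, for a.e.\ $\theta$,
\[
 \partial_\theta w_0(y,\theta)=C'(\theta)\Phi(y)\bigl(G(y)-G(\by(\theta))\bigr).
\]
For $y\ge y_0$, the minimum of $w_0(y,\cdot)$ is therefore
$w_0(y,0)=H(0)\Phi(y)\ge U(y)$. For $y\le y_0$ we have $U(y)=w_0(y,0)$, so
$\hat f(y)=\inf_\theta w_0(y,\theta)$. By the sign of the derivative, this infimum
is attained at $\theta$ if $\by(\theta)\le y\le\by(\theta-)$. If $y<\by(\theta)$,
then $w_0(y,\cdot)$ decreases strictly on a right neighbourhood of $\theta$.
\end{proof}

\section{The value function and its verification}\label{sec:verify}

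Assume \eqref{M}. We will show that $v$ is bounded above by
\[
 \hat V(y,\theta):=C(\theta-\Delta)\Phi(y-\Delta)+\int_{y-\Delta}^y\hat f(x)\diff x,
 \qquad\Delta=\Delta(y,\theta).
\]
Define $w:=w_0$ on $\scW$ and $w(y,\theta):=\hat f(y)$ on $\scS$. A common boundary
point of the two regions with $\theta>0$ satisfies $\theta=\vartheta(y-\theta)$,
and hence $\by(\theta)\le y\le\by(\theta-)$. By Lemma~\ref{lem:env}, $w$ is
continuous on $\RR\times(0,\infty)$, and there
\begin{equation}\label{eq:w}
 w(y,\theta)\ge f(y),\quad\text{with strict inequality if }y<\by(\theta).
\end{equation}
On $\scW$ we have $\hat V=C\Phi$. On $\scS$ the point $(y-\Delta,\theta-\Delta)$
depends only on $y-\theta$. So $w$ is the derivative of $\hat V$ in the direction
$(1,1)$, and \eqref{eq:w} is the gradient constraint in \eqref{eq:HJB}. The
inequality for $\scL\hat V$ comes from the following formula for the marginal
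value.

\begin{lemma}\label{lem:marginal}
We have $\hat V(y,\theta)=\int_0^\theta p(y,s)\diff s$, where
\begin{equation}\label{eq:p}
 p(y,\theta):=U(y-\theta)\wedge\min_{0\le s\le\theta}C'(s)\,\Phi(y-\theta+s).
\end{equation}
The function $p$ is positive and continuous, and $p(\cdot,\theta)\in\scE$ for all
$\theta$. On $\scS$ it has the form $p(y,\theta)=\pi(y-\theta)$.
\end{lemma}

\begin{proof}
Positivity and continuity are clear. As a function of $y$, each term in
\eqref{eq:p} is a translate to the right of a member of $\scE$. So
$p(\cdot,\theta)\in\scE$ by Lemma~\ref{lem:exc}.

Put $z:=y-\theta$. By \eqref{eq:Cprime}, the function $s\mapsto C'(s)\Phi(z+s)$ has
logarithmic derivative $G(z+s)-G(\by(s))$. By \eqref{eq:inverse}, this is negative
for $s<\vartheta(z)$ and non-negative afterwards. The minimum in \eqref{eq:p} is
thus attained at $s=\theta\wedge\vartheta(z)$. If $z<y_0$, then $U(z)$ equals the
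term with $s=0$ and can be dropped. If $z\ge y_0$, then $\vartheta(z)=0$ and $U(z)$
is the smallest term. Writing $\zeta(z):=z+\vartheta(z)$, we conclude that
$p(y,\theta)=C'(\theta)\Phi(y)$ on $\scW\cap\{\theta>0\}$, and that on $\scS$
\[
 p(y,\theta)=\pi(z):=\begin{cases}C'(\vartheta(z))\,\Phi(\zeta(z)),&z<y_0,\\
 U(z),&z\ge y_0.\end{cases}
\]

Let $F$ be a primitive of $\hat f$. On $\scS$ we have $\hat V(y,\theta)=F(y)-R(z)$
with the locally Lipschitz function $R:=F(\zeta)-C(\vartheta)\Phi(\zeta)$. For
$z>y_0$ we get $R'=\hat f=U=\pi$. For $z<y_0$, the point $(\zeta,\vartheta)$ lies on
the common boundary of $\scW$ and $\scS$, and $\vartheta>0$. So
$\hat f(\zeta)=w_0(\zeta,\vartheta)$, and a.e.
\[
 R'=\bigl(\hat f(\zeta)-C(\vartheta)\Phi'(\zeta)\bigr)(1+\vartheta')
 -C'(\vartheta)\Phi(\zeta)\vartheta'=C'(\vartheta)\Phi(\zeta)=\pi .
\]
For fixed $y$, the sections of $\scW$ and $\scS$ are intervals. Hence the locally
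Lipschitz function $\hat V(y,\cdot)$ has derivative $p(y,\cdot)$ a.e. It vanishes
at zero, which proves the claim.
\end{proof}

From now on, a superscript $\varepsilon$ denotes mollification in $y$. The function
$\hat V^\varepsilon(y,\theta)=\int_0^\theta p^\varepsilon(y,s)\diff s$ is in
$C^{2,1}(\RR\times[0,\infty))$. By Lemma~\ref{lem:exc},
\begin{equation}\label{eq:Veps}
 \scL\hat V^\varepsilon(y,\theta)=\int_0^\theta\scL p^\varepsilon(y,s)\diff s\le0,
 \qquad\text{and}\quad
 \hat V^\varepsilon_y+\hat V^\varepsilon_\theta=w^\varepsilon\ \text{ for }\theta>0 .
\end{equation}
For uniqueness of the optimizer we need a strict inequality in the sell region.

\begin{lemma}\label{lem:strict}
The function $m:=\liminf_{n\to\infty}(-\scL\hat V^{1/n})\ge0$ is positive on $\scS$.
\end{lemma}

\begin{proof}
Let $(y,\theta)\in\scS$ and $z:=y-\theta$. Choose $r>0$ with
$(y-2r,\theta-2r)\in\scS$, and note that $\scS$ is stable under increasing either
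coordinate. Let $s\in(\theta-r,\theta)$. By \eqref{eq:p}, $p(x,s)\le p(x-r,s-r)$
for all $x$. For $x\ge y-r$, both sides equal $\pi(x-s)$. If $\varepsilon<r$, then
$\varphi:=p^\varepsilon(\cdot-r,s-r)$ dominates $p^\varepsilon(\cdot,s)$ and agrees
with it near $y$. Consequently
\begin{align*}
 \scL p^\varepsilon(y,s)\le\scL\varphi(y)
 &=\scL p^\varepsilon(y-r,s-r)-\bigl(h(y)-h(y-r)\bigr)\varphi'(y)\\
 &\le-\bigl(h(y)-h(y-r)\bigr)(\pi^\varepsilon)'(y-s).
\end{align*}
Integrate over $s$ and use $\scL p^\varepsilon\le0$ on the rest of $[0,\theta]$.
This gives
\[
 m(y,\theta)\ge\bigl(h(y)-h(y-r)\bigr)\bigl(\pi(z+r)-\pi(z)\bigr).
\]
The bound is positive unless the non-decreasing function $\pi$ is constant on
$[z,z+r]$. In that case $p(\cdot,s)$ is non-decreasing and equal to $\pi(z)$ near
$y$. So $\scL p^\varepsilon(y,s)\le-\delta\pi(z)$ for small $\varepsilon$, and
Fatou's lemma gives $m(y,\theta)\ge\delta r\pi(z)>0$.
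\end{proof}

\subsection{The martingale argument}

\begin{proposition}\label{prop:upper}
For every initial state $(y,\theta)$ and every $A\in\scA(\theta)$,
\[
 \EE\Bigl[I_\infty(w;A)+\int_0^\infty D_t\,m(Y_t,\Theta_t)\diff t\Bigr]
 \le\hat V(y,\theta).
\]
\end{proposition}

\begin{proof}
Apply It\^o's formula to $D\hat V^\varepsilon(Y,\Theta)$. Split a jump at time $t$
into the move caused by $J$, from $(Y_{t-},\Theta_{t-})$ to
$(Y_t+\Delta A_t,\Theta_t+\Delta A_t)$, and the subsequent move along the diagonal
to $(Y_t,\Theta_t)$. Moves of the first kind are compensated by the integral term
of $\scL$. By \eqref{eq:Veps}, those of the second kind and the
$\mathrm dA^c$-integral add up to $-I(w^\varepsilon;A)$. Hence
\[
 D_t\hat V^\varepsilon(Y_t,\Theta_t)+I_t(w^\varepsilon;A)
 -\int_0^tD_u\,\scL\hat V^\varepsilon(Y_u,\Theta_u)\diff u
\]
is a local martingale starting at $\hat V^\varepsilon(y,\theta)$. Its three terms
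are non-negative, so it is a supermartingale. Drop the first term and let
$t\to\infty$. Then let $\varepsilon=1/n\to0$, using Fatou's lemma,
\eqref{eq:shares} and the continuity of $w$ on $\RR\times(0,\infty)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\emph{Part (b).} The formula for the proceeds follows from
Proposition~\ref{prop:K} and $K_{\by}=C$. Proposition~\ref{prop:upper} and
\eqref{eq:w} give $v\le\hat V$, which is \eqref{eq:loss}. Suppose that
$V(y,\theta)=\hat V(y,\theta)$. Then $A^*$ is optimal, and any optimal $A$
satisfies
\[
 \int_0^\infty D_t\,m(Y_t,\Theta_t)\diff t=0\quad\text{and}\quad
 I_\infty(w-f;A)=0\qquad\text{a.s.}
\]
By Lemma~\ref{lem:strict}, the first identity puts $(Y_t,\Theta_t)$ in the closed
set $\scW$ for a.e.\ $t$, and thus for all $t$ by right-continuity. By
\eqref{eq:shares} and \eqref{eq:w}, the second gives $Z_{\tau_s}+s\ge\by(s)$ for
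a.e.\ $s$ with $\tau_s<\infty$. Lemma~\ref{lem:refl}(ii) shows that $A=A^*$.

\medskip
\emph{Part (a).} Sufficiency of \eqref{M} is contained in (b). Conversely, without
assuming \eqref{M}, let $A^g$ be optimal on $\scW_g$ and let $\tilde g$ be any
boundary. Proposition~\ref{prop:K}, applied at a state with
$y\le g(\theta)\wedge\tilde g(\theta)$, gives $K_g(\theta)\ge K_{\tilde g}(\theta)$.
Now use Proposition~\ref{prop:nec}.

\medskip
\emph{Part (c).} If $\Delta>0$, then $y-\Delta\ge\by(\theta-\Delta)\ge y_\infty$.
Under \eqref{E}, the integral in \eqref{eq:loss} therefore always vanishes.
Conversely, suppose that $v=V$ everywhere.

First let $y_\infty<y<y_0$. Put $\theta:=\min\{s:\by(s)\le y\}>0$ and
$c:=C(\theta)$. By Lemma~\ref{lem:env} it suffices to show that $y$ maximizes
$\ell(\cdot,c)$. This is clear if $y=\by(\theta)$, so let
$\by(\theta)<y\le\by(\theta-)$. For small $\varepsilon>0$ we have
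$\Delta(y,\theta+\varepsilon)=\varepsilon$, and thus
\[
 V(y,\theta+\varepsilon)=c\,\Phi(y-\varepsilon)+\int_{y-\varepsilon}^yf(x)\diff x
 \le\Phi(y)\bigl(c+\varepsilon\,\ell(y,c)\bigr)+o(\varepsilon).
\]
The boundary $g:=\by\vee\by(\theta-)$ agrees with $\by$ on $[0,\theta)$, and
$(y,\theta+\varepsilon)\in\scW_g$. Since $\by(\theta-)$ maximizes $\ell(\cdot,c)$,
Proposition~\ref{prop:K} gives
\[
 v(y,\theta+\varepsilon)\ge\Phi(y)K_g(\theta+\varepsilon)
 =\Phi(y)\bigl(c+\varepsilon H(c)\bigr)+o(\varepsilon).
\]
Hence $\ell(y,c)\ge H(c)$, as required.

To treat $[y_0,\infty)$, consider the non-decreasing function
\begin{equation}\label{eq:U0}
 U_0:=H(0)\Phi\ \text{ on }(-\infty,y_0],\qquad U_0:=f\ \text{ on }[y_0,\infty).
\end{equation}
We have $f\le U_0\le U$. So $\hat f=f$ on $[y_0,\infty)$ if and only if
$U_0\in\scE$. For small $\theta$ we have $\Delta(y,\theta)=0$ if $y<y_0$, and
$\Delta(y,\theta)=\theta$ if $y>y_0$. Thus $V(y,\theta)/\theta\to U_0(y-)$ as
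$\theta\downarrow0$, for all $y\ne y_0$.

The trader may wait until a stopping time $T$ and then follow $A^*$. Hence
\[
 \EE\bigl[\mathbf 1_{\{T<\infty\}}D_TV(X^y_T,\theta)\bigr]\le v(y,\theta)=V(y,\theta).
\]
For first passage times, this says that $V(\cdot,\theta)/\Phi$ is non-increasing.
So $U_0(y-)/\Phi(y)$ is non-increasing on $\RR\setminus\{y_0\}$, and $U_0$ cannot
jump. By monotonicity of $V(\cdot,\theta)/\Phi$, we then have
$V(y,\theta)/\theta\to U_0(y)$ for every $y$. Taking $T=t$ and using Fatou's lemma,
we obtain $U_0\in\scE$.

\medskip
\emph{Part (d).} Let $k(\theta):=\exp(-\int_0^\theta(\Psi'/\Psi)(\by(s))\diff s)$.
Then $k'\Psi(\by)+k\Psi'(\by)=0$ a.e. As in Proposition~\ref{prop:K}, the process
$e^{-\alpha t}k(\Theta_t)\Psi(Y_t)$ stopped at $\tau_0$ is a bounded martingale. By
Lemma~\ref{lem:refl}(i) its limit is $e^{-\alpha\tau_0}\Psi(y_0)$, which gives the
formula.

The process $X^y-Y$ starts from $\Delta\ge0$, is continuous, and is non-decreasing
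while it is negative. So $Y\le X^y$, and then $Z\ge X^y-\theta$ by \eqref{eq:Y}.
Therefore $\tau_0\le T:=T(y,y_1)$ with $y_1:=y_0+\theta$.

Let $\scL_0$ be the operator $\scL$ with $\sigma=\delta=0$. We have
\[
 \scL_0e^{-r\,\cdot}(x)=e^{-rx}\Bigl(ar^2+rh(x)+\int(e^{ru}-1)\,\nu(\mathrm du)\Bigr).
\]
By the hypotheses, there are $r,\epsilon>0$ and $y_*$ such that this is at most
$-\epsilon e^{-rx}$ for $x\le y_*$. For large $R$ we have
$\scL_0e^{R\,\cdot}\ge e^{R\,\cdot}$ on $(-\infty,y_1]$. For large $n$, the function
$\varphi(x):=e^{-rx}+n(e^{Ry_1}-e^{Rx})$ then satisfies, on $(-\infty,y_1]$,
\[
 \varphi\ge e^{-ry_1}\quad\text{and}\quad
 \scL_0\varphi\le-\epsilon e^{-r\,\cdot}\le-\epsilon'\varphi
\]
for some $\epsilon'>0$. So $e^{\epsilon't}\varphi(X^y_t)$ stopped at $T$ is a
non-negative supermartingale, and $\EE[e^{\epsilon'T}]<\infty$. \qed

\subsection{Proofs of the corollaries}

Both corollaries rest on one convexity argument.

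\begin{lemma}\label{lem:convex}
Suppose that $f/\Phi\to0$ at $\pm\infty$, and that on the interval $\{f>0\}$ the
function $\Phi/f$ is strictly convex and $\Phi'/f$ is convex. Then \eqref{M} holds,
$\by$ is continuous, and \eqref{E} is equivalent to $U_0\in\scE$, with $U_0$ from
\eqref{eq:U0}.
\end{lemma}

\begin{proof}
We have already noted that \eqref{M} holds. For $0\le c<c_\infty$, the maximizers
of $\ell(\cdot,c)$ are the points of $\{f>0\}$ at which the strictly convex
function $(c\Phi'+H(c)\Phi)/f$ takes its minimal value $1$. There is only one such
point. By Lemma~\ref{lem:C}, $\by$ is continuous, so it takes every value in
$(y_\infty,y_0]$. By Lemma~\ref{lem:env}, $\hat f=f$ on that interval. The rest was
observed after \eqref{eq:U0}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logconcave}]
The function $h$ maps onto $\RR$, so $G$ maps onto $(0,\infty)$. The concave
function $\log f$ is bounded above by an affine function of positive slope. Hence
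$f/\Phi\to0$ at $\pm\infty$. Also, $\Phi/f$ is strictly log-convex on $\{f>0\}$.

We show that $\Phi'$ is log-convex. It is positive, increasing and $C^1$, so the
right-hand side of \eqref{eq:ODEPhi} is $C^1$. Differentiation gives
$\scL\Phi'=h'\Phi'$. By optional stopping at $T:=T(x,y)$, for $x<y$,
\[
 \frac{\Phi'(x)}{\Phi'(y)}=\EE\Bigl[D_T\exp\Bigl(-\int_0^Th'(X^x_t)\diff t\Bigr)\Bigr].
\]
Let $r>0$ and $T':=T(x+r,y+r)\ge T$. By \eqref{eq:couple} and convexity of $h$, we
have $\int_0^{T'}h'(X^{x+r}_t)\diff t\ge\int_0^Th'(X^x_t)\diff t$. Moreover
$\EE[D_{T'}\mid\scF_T]\le D_T$. So $\Phi'(x+r)/\Phi'(y+r)\le\Phi'(x)/\Phi'(y)$,
which proves log-convexity. Thus $\Phi'/f$ is convex, and Lemma~\ref{lem:convex}
applies.

It remains to show that $U_0\in\scE$. On $[y_0,\infty)$, the function $f$ is
continuous, and the right derivative $\lambda$ of $\log f$ is non-negative and
non-increasing. The log-concave function $f/\Phi$ is maximal at $y_0$, so it is
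non-increasing there and $\lambda\le G$. Write $U_0=\chi\circ\Phi$, with
$\chi(u)=H(0)u$ on $[0,\Phi(y_0)]$. For $y\ge y_0$, the right derivative of $\chi$
at $\Phi(y)$ is $(\lambda/G)(y)\,(f/\Phi)(y)$. This is non-negative, non-increasing
and at most $H(0)$. So $\chi$ is concave and non-decreasing with $\chi(0)=0$, and
is an infimum of affine functions with non-negative coefficients.
Lemma~\ref{lem:exc} gives $U_0\in\scE$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:OU}]
By C2 and C3, the functions $\log(\Phi/f)$ and $\log(\Phi'/f)$ have positive second
derivatives. By C6 each has a critical point, which is its unique minimizer. So
Lemma~\ref{lem:convex} applies, and $y_0$ is the first of these points. The second
is the only zero of $\ell(\cdot,c_\infty)\le0$, and by \eqref{eq:mono} it is a lower
bound for $\by$. Thus $y_\infty$ is finite. Since
$\ell(y_\infty,c_\infty)=\lim_{c\uparrow c_\infty}H(c)\ge0$, it is that zero.

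\emph{The ODE.} By definition, $(M_1,M_2)$ is the unique solution of
\[
 f=M_1\Phi'+M_2\Phi,\qquad f'=M_1\Phi''+M_2\Phi' .
\]
Differentiating both equations gives $\Phi G'M_1'=f''-M_1\Phi'''-M_2\Phi''$. Here
$G'>0$, because by Remark~\ref{rem:explicit} $G'(y)$ is the variance of the density
on $(0,\infty)$ proportional to
\begin{equation}\label{eq:density}
 t^{\delta/\beta-1}\exp\bigl(-(\tfrac12at^2+b(y)t)/\beta\bigr).
\end{equation}
At $\by(\theta)$, the function $q:=w_0(\cdot,\theta)/f$ satisfies $q=1$, $q'=0$ and
$q''>0$. At this point, therefore, $M_1=C(\theta)$, $M_2=C'(\theta)$ and
$\Phi G'M_1'=-fq''<0$. The inverse function theorem gives
$\by'=(M_2/M_1')(\by)<0$, and uniqueness follows by separation of variables. The
claim on $\tau_0$ is Theorem~\ref{thm:main}(d).

\emph{The criterion.} The function $U_0$ is $C^1$ and piecewise $C^2$, with
$\scL U_0=\mathbf 1_{(y_0,\infty)}\scL f$. By Lemmas~\ref{lem:exc}
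and~\ref{lem:convex}, \eqref{E} is equivalent to \eqref{eq:Lf}. We have
\begin{equation}\label{eq:Riccati}
 \scL f/f=a\lambda'+\lambda(a\lambda+b)-\delta,\qquad 0=aG'+G(aG+b)-\delta .
\end{equation}
At $y_0$ this gives $\scL f/f=a(\lambda'-G')<0$. So C5 implies \eqref{eq:Lf}.

\emph{The case $\delta\ge\beta$.} The function $a\Phi'+b\Phi$ is positive near
$-\infty$ and has derivative $(\delta-\beta)\Phi\ge0$. Hence $aG+b>0$ everywhere.
On $[y_0,\infty)$ we have $0<\lambda\le G$, and so
$\lambda(a\lambda+b)\le\lambda(aG+b)\le G(aG+b)$. Now \eqref{eq:Riccati} and C2
give \eqref{eq:Lf}.

\emph{The case $\delta<\beta$.} The function $\Phi'$ is the eigenfunction for
$\delta+\beta$ in place of $\delta$. So $G_1:=\Phi''/\Phi'$, like $G$, maps onto
$(0,\infty)$ and has a positive derivative. As $y\to\infty$, the density
\eqref{eq:density} centred at $-b(y)/a$ converges, together with its first two
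moments, to the centred normal density with variance $\beta/a$. Hence $aG'$ and
$aG_1'$ tend to $\beta$. Fix $\delta'\in(\delta,\beta)$ and a point $y_1$ at which
both exceed $\delta'$. Choose a smooth non-decreasing $\omega:\RR\to[1,3]$ whose
derivative has compact support and maximum $\omega'(0)=\delta'/a$. Put
\[
 \lambda(y):=\varepsilon\,\omega\bigl((y-y_1)/\varepsilon\bigr),\qquad
 f(y):=\exp\int_0^y\lambda(x)\diff x .
\]
Then C4 and C6 hold. We have $a\lambda'\le\delta'$, and $\lambda'$ vanishes outside
an $O(\varepsilon)$-neighbourhood of $y_1$. So C2 and C3 hold for small
$\varepsilon$. For small $\varepsilon$ we also have $\lambda(y_1)<G(y_1)$, that is,
$y_1>y_0$. But $(\scL f/f)(y_1)=\delta'-\delta+O(\varepsilon)>0$ by
\eqref{eq:Riccati}, so \eqref{eq:Lf} fails.
\end{proof}

\end{document}
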